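# RESIDENCE TIMES, BROWNIAN LIMIT AND BALLISTIC WINDOWS IN A MODIFIED CHUA'S CIRCUIT EQUATION WITH MULTI-SCROLL ATTRACTORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the saw-tooth Chua's circuit has suggested power laws for its passage times and normal diffusion along its chain of scrolls. We prove these properties, with their constants, for every value of the control parameter $\alpha$ in an interval above the instability threshold $\alpha_c$. With $2N+1$ scrolls, the mean residence, return and first passage times diverge as $1/(\alpha-\alpha_c)$, and the last two are linear in $N$ to leading order. With infinitely many scrolls, the rescaled trajectory converges to Brownian motion together with all its moments. We obtain two terms of the diffusion coefficient. The second oscillates, so the coefficient is not monotone in $\alpha$. Normal diffusion does not persist over the whole range in which it was reported: there are open windows of $\alpha$ in which the mean square displacement grows as $t^2$.

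## 1. Introduction

The double scroll of Chua's circuit can be both built in the laboratory and studied through explicit return maps [Chua *et al.*, 1986]. More breakpoints in the nonlinear element give more scrolls, and many such designs are known [Lu & Chen, 2006; Yu *et al.*, 2007]. Proofs of chaos in these circuits usually produce a homoclinic orbit or a horseshoe, which does not determine the behaviour of typical trajectories. Chaotic attractors have been obtained analytically in other switched systems. Examples are the generator of Pikovsky & Rabinovich [1981], which reduces to an interval map, and the piecewise-linear flows constructed by Belykh *et al.* [2019, 2023].

When the nonlinearity is periodic, a trajectory can wander along an infinite chain of scrolls. The motion is a normal diffusion if the mean square displacement grows as $t^\mu$ with $\mu=1$. Brownian limits are known for the periodic Lorentz gas [Bunimovich & Sinai, 1981] and for extended systems whose reduced dynamics is assumed to be strongly chaotic [Gottwald & Melbourne, 2013]. For multi-scroll circuits and related switched flows, the evidence known to us is numerical or experimental [Sakthivel *et al.*, 2011; Huerta-Cuellar *et al.*, 2014; Echenausía-Monroy *et al.*, 2022].

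Our starting point is the study by Sakthivel *et al.* [2011] of the system

$$\dot x=\alpha[y-f(x)],\qquad \dot y=x-y+z,\qquad \dot z=-\beta y, \tag{1}$$

where $f(x)=\xi(x-m)$ in the $m$th *cell* $|x-m|<1/2$, $|m|\le N$. For finite $N$ the two outermost cells extend to infinity. We take $\beta>0$ and $0<\xi<1$; the period of the saw-tooth has been scaled to one.

Three times describe the motion. The residence time (RT) is the duration of one visit to a cell. The return time (RET) is the duration of one absence from the middle cell. The first passage time (FPT) is the time needed to reach $x=1/2$ from near the origin. For $\beta=16$ and $\xi=1/4$, those authors fitted power laws in $\alpha-\alpha_c$ to the three means, and straight lines in $N$ to the mean RET and FPT. For $N=\infty$ they found $\mu=1$ at all the values they tested in $[\alpha_c,11]$, a kurtosis near 3, and a diffusion coefficient $D_c$ that increases with $\alpha$.

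In the present work we derive the passage-time laws with their constants (Theorem 1). We then prove convergence to Brownian motion and expand $D_c$ (Theorem 2). Finally we show that $\mu=2$ on open windows inside $[\alpha_c,11]$ (Theorem 3). The results concern the three-dimensional flow (1) itself, with no one-dimensional approximation.

The mechanism is the square-root singularity of a grazing trajectory [Nordmark, 1991], amplified by the slow growth of the spiral. We adapt the variation estimates of Lasota & Yorke [1973], the standard pairs of Chernov & Dolgopyat [2009], and norms of the kind used by Demers & Liverani [2008]. The estimates needed are proved below. No simulation is used: our decimals are evaluations of closed formulas.

## 2. Characteristics of FPT, RT and RET

Put $a=\alpha\xi$. In the $m$th cell, $v=2(x-m)$ solves the linear equation with characteristic polynomial

$$\lambda^3+(1+a)\lambda^2+(a+\beta-\alpha)\lambda+a\beta .$$

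Denote the roots by $-\gamma$ and $\varepsilon\pm i\omega$. Comparing coefficients gives

$$\gamma-2\varepsilon=1+a,\qquad 2\varepsilon[(\gamma-\varepsilon)^2+\omega^2]=\alpha(1-\xi)(1+\alpha\xi)-\beta .$$

Thus $\varepsilon$ has a simple zero at the positive root $\alpha_c$ of the last expression, and there $\omega^2=a(\alpha-a)>0$. For $\alpha\ge\alpha_c$ we write

$$\kappa=\varepsilon/\omega,\qquad g=\gamma/\omega,\qquad \delta=\sqrt\kappa .$$

In the time $\theta=\omega t$,

$$v=\mathrm{Re}\big(Ze^{(\kappa+i)\theta}\big)+Se^{-g\theta},$$

and $(Z,S)\in\mathbb C\times\mathbb R$ are linear coordinates in the cell.

A trajectory that reaches a breakpoint is continued in the next cell. This is a convention only for tangential arrivals, which form a null set in the ensembles of Theorems 1 and 2. By the symmetry $(x,y,z)\to-(x,y,z)$, we may orient each crossing to the right.

A crossing subtracts $(2,-2a,2a^2)$ from $(v,\dot v,\ddot v)$. In our coordinates this reads

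$$(Z,S)\mapsto(Z-1+W,\;S-b),\qquad W=c+id,\qquad b=1+c, \tag{2}$$

where, with $H=(\gamma+\varepsilon)^2+\omega^2$,

$$1-c=\frac{2(1+2\varepsilon)(2\gamma-1)}{H},\qquad d=\frac{2(1+2\varepsilon)[\omega^2-(a+\varepsilon)(\gamma+\varepsilon)]}{\omega H}. \tag{3}$$

To see this, apply $(\partial_t-\varepsilon)^2+\omega^2$ to the subtracted solution, which gives $bH=2[(a+\varepsilon)^2+\omega^2]$. Its initial value and slope then give $c$ and $d$.

We assume that at $\alpha=\alpha_c$ a grazing trajectory is captured by the next scroll:

$$d\ne0,\qquad |W|<1,\qquad \big|\mathrm{Re}(We^{i\theta})-be^{-g\theta}\big|<1\quad\text{for all }\theta>0. \tag{C}$$

Two constants, both evaluated at $\alpha_c$, govern the results:

$$L=-\ln|W|,\qquad \chi=d/|W|^2 .$$

For $\beta=16$ and $\xi=1/4$ we have $\alpha_c=\frac23(\sqrt{201}-3)=7.45163\ldots$. (The value 7.74518 printed by Sakthivel *et al.* [2011] appears to be a misprint, since their runs start at 7.46.) At this point

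$$\omega\approx3.2267,\quad g\approx0.8873,\quad W\approx0.4921+0.1692\,i,$$
$$L\approx0.6533,\quad\chi\approx0.6248,\quad \mathrm d\varepsilon/\mathrm d\alpha\approx0.09524 .$$

The following lemma verifies (C) for these parameters.

**Lemma 1.** *Let $0.44\le\mathrm{Re}\,Z\le0.5$, $|\mathrm{Im}\,Z|\le0.17$, $\mathrm{Re}\,Z+S=-1$, $g\ge0.88$ and $0\le\kappa\le0.01$. Then $|v(\theta)|<1$ for $0<\theta\le50$, and for all $\theta>0$ if $\kappa=0$.*

*Proof.* On $(0,\pi/2]$ we have $v<0.53e^{\kappa\theta}<1$ and

$$v+1\ge(\cos\theta-e^{-0.88\theta})\,\mathrm{Re}\,Z+1-e^{-0.88\theta}-0.173\sin\theta .$$

For $\theta\le1.2$, concavity gives $\cos\theta\ge e^{-0.88\theta}$ and $1-e^{-0.88\theta}\ge0.54\theta$, so the right side is positive. For $1.2\le\theta\le\pi/2$ it exceeds $1-1.5(0.348)-0.173>0$.

For $\theta\ge\pi/2$ we have $|v|\le0.53e^{\kappa\theta}+1.5e^{-0.88\theta}$. This bound is convex and is below $0.92$ at $\pi/2$ and at $50$. It is decreasing if $\kappa=0$. ∎

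Fix a ball $\mathbb B$ centred at the origin on which $|Z|,|S|\le1/4$ for all $\alpha$ near $\alpha_c$. Until Theorem 3, $\delta$ is positive and sufficiently small. The constants in $C$ and $O(\cdot)$ depend only on $\beta,\xi,\mathbb B$, unless a subscript shows otherwise. An outermost cell has *type* $j=2$, and every other cell has type $j=1$.

**Theorem 1.** *Assume (C), and let the initial condition be uniformly distributed in $\mathbb B$.*

*(i) After the first exit, every RT has the form $[n\pi-\arg W+O(\delta)]/\omega$. Here $n$ is an integer, which is odd in the outermost cells. Every such RT equals $[L+O(\delta)]/\varepsilon$.*

*(ii) For $N=1$ and $N=\infty$, each such RT has mean*

$$t_{\rm MRT}=\frac{L+\frac23\chi\sqrt{2\pi j\kappa}}{\varepsilon}+O(1), \tag{4}$$

*where $j$ is the type of the cell just left.*

*(iii) For each finite $N$ and $\delta<\delta_0(N)$, each successive RET and the FPT have means*

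$$t_{\rm MRET}=\frac{(2N-1)L+O_N(\delta)}{\varepsilon},\qquad t_{\rm MFPT}=\frac{\langle\ln(1/|Z|)\rangle_{\mathbb B}+2NL+O_N(\delta)}{\varepsilon}. \tag{5}$$

The proof rests on the map from one exit to the next, which we now construct. Measure $\theta$ as the phase of $Z$. A linear orbit is then

$$v=e^{\ell+\kappa\theta}\cos\theta+se^{-g\theta},\qquad \ell=\ln|Z|-\kappa\arg Z,\qquad s=Se^{g\arg Z}.$$

The $n$th *half-turn* consists of the phases within $\pi/2$ of $n\pi$. There $(-1)^nv(n\pi+\theta)$ has the same form, with

$$\ell_n=\ell+n\pi\kappa,\qquad s_n=(-e^{-g\pi})^ns .$$

For small $s$ and $|\theta|<\pi/2$ we have $v>-1$. Also $v\ge1$ is equivalent to $\ell\ge E(\theta,s)$, where

$$E(\theta,s)=\ln(1-se^{-g\theta})+E_0(-\tan\theta),\qquad E_0(q)=\tfrac12\ln(1+q^2)+\kappa\arctan q. \tag{6}$$

The function $E$ is strictly convex in $\theta$. Its minimum $\ell_*(s)$ is analytic, and $\ell_*(0)=E_0(-\kappa)\in[-\kappa^2/2,0]$. So, once $s_n$ is small, the exit occurs in the first half-turn that faces a breakpoint and has $\ell_n\ge\ell_*(s_n)$.

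In a cell of type $j$, every $j$th half-turn faces a breakpoint. The values $(\ell,s)$ in the half-turn of exit can therefore be written as

$$\ell=\ell_*(s)+U\Delta_j(s),\quad 0\le U<1,\qquad \Delta_j(s)=j\pi\kappa+\ell_*\big((-e^{g\pi})^js\big)-\ell_*(s).$$

We use $(U,s)$ as coordinates of the exit, and set

$$w=\sqrt U,\qquad s_0=e^{-1/\delta},\qquad M=[0,1)\times[-s_0,s_0].$$

**Lemma 2.** *A trajectory that leaves a cell of type $j$ through $(U,s)\in M$ leaves the next cell, of type $j'$, through*

$$T(U,s)=(\Phi_n(w,s),G_n(w,s))\in M .$$

*The label $n$ is the number of the half-turn of exit, and the direction of crossing is multiplied by $(-1)^n$. For $|w|<3$ and $|s|<\delta^4$ the functions are holomorphic, with $|G_n|\le s_0^2$ and*

$$j'\Phi_n=n-F(w)+O(\delta^{-3}|s|+s_0^2),\qquad F(w)=\frac{L}{\pi\kappa}+Qw+O(1),\qquad Q=\chi\sqrt{\frac{2j}{\pi\kappa}} . \tag{7}$$

*Here $F$ is holomorphic, and $n$ ranges over the $O(1/\delta)$ integers within distance 3 of $F([0,1])$, odd ones only if $j'=2$. The label of $(U,s)$ is the unique such $n$ with $0\le\Phi_n<1$.*

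*Proof.* At $(\theta,s,\alpha)=(0,0,\alpha_c)$ we have $E_\theta=0$ and $E_{\theta\theta}=1$. The analytic Morse lemma gives a function $\Theta(Y,s)$, analytic also in $\alpha$, with $E(\Theta,s)=\ell_*(s)+Y^2/2$. At the base point $\Theta=0$ and $\partial_Y\Theta=-1$.

The exit phase is $\Theta(Y,s)$ with $Y=w\sqrt{2\Delta_j(s)}$. At that moment $S=se^{-g\Theta}$ and $Z=(1-S)(1+i\tan\Theta)$. By (2), the new cell is entered with

$$Z'=W-S+i(1-S)\tan\Theta,\qquad S'=S-b .$$

The new values of $\ell$ and $s$ are

$$R(Y,s)=\ln|Z'|-\kappa\arg Z',\qquad s'=S'e^{g\arg Z'} .$$

They are real analytic in $(Y,s,\alpha)$, so they extend holomorphically to a fixed neighbourhood of the base point. At that point $R=-L$ and $\partial_YR=-\chi$.

As $\delta\to0$, the orbit in the new cell converges to the function in (C). The convergence is uniform over $M$, and holds in $C^1$ on bounded time intervals. The limit starts at $-1$ with slope $2a/\omega>0$. Hence there is no exit during any fixed time interval, and we choose one after which $|S|<(1-|W|)/3$.

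There is then no exit while $|Z|\le(1+|W|)/2$, which lasts for a phase of at least $1/(C\kappa)$. Afterwards $s_n=(-e^{-g\pi})^ns'$ is $O(e^{-1/(C\kappa)})$, and the exit criterion applies. It gives

$$G_n=s_n,\qquad \Phi_n=\frac{R+n\pi\kappa-\ell_*(s_n)}{\Delta_{j'}(s_n)} .$$

The label is unique because the numerator increases with $n$. Define

$$F(w)=\frac{\ell_*(0)-R(w\sqrt{2\pi j\kappa},0)}{\pi\kappa}.$$

Taylor's formula gives the expansion of $F$, since $\alpha-\alpha_c=O(\kappa)$. Replacing $s$ by $0$ changes $Y$ and $R$ by $O(|s|/\delta)$. This gives the first part of (7). ∎

Next we follow distributions of initial conditions. Let $\Gamma$ be the set of functions $\zeta$ that are holomorphic in $|U|<4$, real on the real axis, and satisfy $\|\zeta\|=\sup|\zeta|\le s_0$. A *pair* $(\zeta,\rho)$ is the measure with $U$-density $\rho$ on the graph of $\zeta$ over $[0,1)$.

Write $\operatorname{var}\rho$ for the variation of $\rho$ on $(0,1)$, and $V(\rho)$ for the variation of its extension by zero to $\mathbb R$. Then

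$$2\|\rho\|_\infty\le V(\rho)\le2\|\rho\|_1+2\operatorname{var}\rho .$$

We also need a triangle wave and a square wave:

$$\Lambda(u)=\tfrac12-\operatorname{dist}(u,2\mathbb Z),\qquad \sigma(U)=(-1)^{\lceil F(\sqrt U)\rceil}.$$

**Lemma 3.** *The map $T$ sends $(\zeta,\rho)$ to a sum of pairs $(\zeta_n,P_n\rho)$, one for each label, with $\sum_n\|P_n\rho\|_1=\|\rho\|_1$. Moreover:*

*(a) $\sum_n\operatorname{var}(P_n\rho)\le C\delta V(\rho)$.*

*(b) For a second curve $\tilde\zeta\in\Gamma$,*

$$\|\zeta_n-\tilde\zeta_n\|\le s_0\|\zeta-\tilde\zeta\|,\qquad \sum_n\|P_n\rho-\tilde P_n\rho\|_1\le C\delta^{-3}\|\zeta-\tilde\zeta\|V(\rho).$$

*(c) If $j'=1$, then $\sum_n(-1)^n\int P_n\rho=\int\sigma\rho+O(\delta^2)V(\rho)$, and*

$$\int_0^{w^2}\sigma\,dU=\frac{2w\Lambda(F(w))}{Q}+O(\delta^2). \tag{8}$$

*In particular, $|\int\sigma\rho|\le C\delta V(\rho)$.*

*Proof.* Put $\Phi_n^\zeta(w)=\Phi_n(w,\zeta(w^2))$. By (7) and Cauchy's estimates, on $|w|\le7/4$ its first derivative is $-Q/j'+O(1)$ and its second derivative is $O(1)$. Note that $|Q|$ is of order $1/\delta$.

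For $|U|<4$, the equation $\Phi_n^\zeta(w)=U$ has the form $w=w_*+O(\delta)$ with $w_*\in[0,1]$. By Rouché's theorem it has a unique solution $w_n(U)$ in $|w|<3/2$. This solution is holomorphic, with $w_n'=O(\delta)$ and $w_n''=O(\delta^3)$. Hence

$$\zeta_n=G_n(w_n,\zeta(w_n^2))\in\Gamma,\qquad P_n\rho=|2w_nw_n'|\,\hat\rho(w_n),$$

where $\hat\rho(w)=\rho(w^2)$ on $[0,1)$ and $\hat\rho=0$ elsewhere.

(a) The weight $|2w_nw_n'|$ has supremum $O(\delta)$ and variation $O(\delta^2)$. The intervals $w_n((0,1))$ do not overlap within $[0,1]$, and there are $O(1/\delta)$ of them. So the sum is at most $C\delta V(\rho)+C\delta\|\rho\|_\infty$.

(b) Let $h=\|\zeta-\tilde\zeta\|$. Cauchy's estimate in $s$ gives $|\Phi_n^\zeta-\Phi_n^{\tilde\zeta}|\le C\delta^{-3}h$. Therefore $|w_n-\tilde w_n|\le C\delta^{-2}h$ on $|U|<4$. Since $|G_n|\le s_0^2$, the first inequality follows.

The two weights differ by at most $C\delta^{-2}h$ on $[0,1]$. Also

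$$\int_0^1|\hat\rho(w_n)-\hat\rho(\tilde w_n)|\,dU\le V(\rho)\sup|\Phi_n^\zeta-\Phi_n^{\tilde\zeta}| .$$

This is clear for a function with a single jump, and follows in general by superposition. Summing over $n$ gives the second inequality.

(c) By (7), the label is $\lceil F(w)\rceil$ outside a set of length $O(\delta^{-3}s_0)$. This proves the first assertion. Since $\Lambda'(u)=(-1)^{\lceil u\rceil}$ almost everywhere,

$$\int_0^{w^2}\sigma\,dU=\frac{2w\Lambda(F(w))}{F'(w)}-\int_0^w\Lambda(F(u))\Big(\frac{2u}{F'(u)}\Big)'du .$$

Here $F'=Q+O(1)$ and $F'',F'''=O(1)$. The function $\Lambda$ has a bounded primitive, so a second integration by parts shows that the last integral is $O(\delta^2)$. This proves (8). Integrating $\sigma\rho$ by parts gives the final assertion. ∎

It follows that

$$\sum_nV(P_n\rho)\le2\|\rho\|_1+C\delta V(\rho),\qquad V\Big(\sum_nP_n\rho-\int\rho\Big)\le C\delta V(\rho), \tag{9}$$

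and, when $j'=1$,

$$V\Big(\sum_n(-1)^nP_n\rho\Big)\le C\delta V(\rho). \tag{10}$$

A *family* is a sum or integral of nonnegative pairs, each with a specified cell and direction. Its variation $\mathcal V$ is the corresponding sum or integral of $V(\rho)$. By (9), a family of mass one with $\mathcal V\le3$ keeps this bound at all later crossings. At those crossings its total $U$-density $\rho_{\rm tot}$ satisfies

$$V(\rho_{\rm tot}-1)\le C\delta. \tag{11}$$

*Proof of Theorem 1.* A point of $\mathbb B$ cannot exit before $|Z|>1/2$, so its first exit lies in $M$ if $Z\ne0$. The exit takes place at time $[\ln(1/|Z|)+O(\kappa)]/\varepsilon$.

Fix $\arg Z$ and $S$. The uniform distribution then has density proportional to $e^{2\ell}$ on an interval or half-line of $\ell$. This density has uniformly bounded variation. The first exit cuts it into pieces of length about $\pi\kappa$, and maps each piece affinely to a segment $s=\text{const}$. So the first exits form a family with total $\operatorname{var}\rho$ equal to $O(\kappa)$. In particular, $\mathcal V\le3$ and (11) holds.

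(i), (ii). The phase at entry is $\arg Z'=\arg W+O(\delta)$, and the phase at exit is $n\pi+O(\delta)$. Since $n=F(w)+O(1)$,

$$t_{\rm RT}=\frac{L+\chi\sqrt{2\pi j\kappa}\,w}{\varepsilon}+O(1).$$

This proves (i). For $N=1$ the types alternate, and for $N=\infty$ they all equal 1. By (11), $\langle w\rangle=2/3+O(\delta)$, which proves (ii).

(iii). Consider the simple random walk on $\{-N,\dots,N\}$ that steps inward from $\pm N$. Let $\psi(m)$ be its mean number of steps from $m$ to a given target. Start the circuit from a family of mass one with $\mathcal V_0\le3$. Let $\mathfrak m_k$ and $\mathcal V_k$ be the mass and variation of the part that has not reached the target after $k$ further crossings. By (9),

$$\sum_{k<r}\mathcal V_k\le6+4\sum_{k<r}\mathfrak m_k .$$

By Lemma 3(c), the mean increment of $\psi$ at step $k$, stopped at the target, is $-\mathfrak m_k+O_N(\delta\mathcal V_k)$. Sum over $k<r$. Since $\psi$ is bounded, $\sum_k\mathfrak m_k\le C_N$ for small $\delta$. Letting $r\to\infty$ gives

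$$\sum_k\mathfrak m_k=\langle\psi(\text{starting cell})\rangle+O_N(\delta).$$

The left side is the mean number of visits before arrival. The arriving family has variation at most $2+C\delta\sum_k\mathcal V_k\le3$, so the argument can be repeated for each successive return.

The walk needs on average $2(m+N)+1$ steps to go from $m$ to $m+1$. Hence it needs $2N-1$ steps from $\pm1$ to $0$, and $4N$ steps from $-1$ to $1$. By symmetry, half of the first exits go to the left. Each visit lasts $[L+O(\delta)]/\varepsilon$, and (5) follows. ∎

For $\beta=16$ and $\xi=1/4$, Eq. (4) reads, with rounded coefficients,

$$t_{\rm MRT}=\frac{6.860}{\alpha-\alpha_c}+\frac{1.883\sqrt j}{\sqrt{\alpha-\alpha_c}}+O(1).$$

The table compares the two explicit terms with the values published by Sakthivel *et al.* [2011] for $N=1$.

| $\alpha$ | scroll | Eq. (4) | published |
|---|---|---|---|
| 7.47 | middle ($j=2$) | 393.1 | 393.73 |
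| 7.47 | outer ($j=1$) | 387.3 | 389.71 |
| 7.52 | middle ($j=2$) | 110.5 | 110.54 |
| 7.52 | outer ($j=1$) | 107.5 | 109.75 |

The factor $\sqrt j$ thus predicts the small excess that they observed for the middle scroll. Their fitted prefactors of $t_{\rm MRET}$ for $N=1,\dots,5$ are in the ratios $1:2.85:4.80:7.06:9.05$, while (5) gives $1:3:5:7:9$.

## 3. Normal Diffusion

We now take $N=\infty$, so that $j=j'=1$. Put

$$R_0(q)=\ln|W-iq|-\kappa\arg(W-iq),$$

and let $q_1>0$ solve $E_0(q_1)=E_0(-\kappa)+\pi\kappa$. The number

$$\Psi(\alpha)=F(1)=\frac{E_0(-\kappa)-R_0(q_1)}{\pi\kappa}$$

depends continuously on $\alpha$ and tends to infinity as $\alpha\downarrow\alpha_c$.

**Theorem 2.** *Assume (C). There is $\eta>0$ such that the following holds for every $\alpha\in(\alpha_c,\alpha_c+\eta)$ and every initial distribution with a bounded density on $\mathbb B$.*

*(i) As $t\to\infty$, the process $u\mapsto x(ut)/\sqrt t$ converges in law in $C[0,1]$ to $\sqrt{D_c}\,B(u)$, where $B$ is standard Brownian motion. The constant $D_c>0$ does not depend on the initial distribution.*

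*(ii) All moments of $x(t)/\sqrt t$ converge to those of the limit. In particular, $\langle(x-\langle x\rangle)^2\rangle/t\to D_c$ and the kurtosis tends to 3.*

*(iii) As $\alpha\downarrow\alpha_c$,*

$$D_c=\frac{\varepsilon}{L}\left[1+\sqrt{2\pi\kappa}\left(\frac{2\Lambda(\Psi)}{\chi}-\frac{2\chi}{3L}\right)+O(\kappa)\right]. \tag{12}$$

*The function $D_c(\alpha)$ is not monotone on any interval with left endpoint $\alpha_c$.*

The main step is to show that $T$ loses memory. For a bounded Borel function $\varphi$ on $M$, write $\varphi_\zeta(U)=\varphi(U,\zeta(U))$ and define

$$|\varphi|_u=\sup_{\zeta,I}\frac{|\int_I\varphi_\zeta|}{|I|^{1/2}},\qquad |\varphi|_s=\sup_{\zeta\ne\tilde\zeta,\,I}\frac{|\int_I(\varphi_\zeta-\varphi_{\tilde\zeta})|}{\|\zeta-\tilde\zeta\|^{1/2}},\qquad \|\varphi\|_*=|\varphi|_u+\delta^3|\varphi|_s .$$

Here $I$ runs over the subintervals of $[0,1)$. Let $\mathcal T_\pm\varphi=(\pm1)^n\,\varphi\circ T$, where $n$ is the label.

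**Lemma 4.** *If $\|\varphi\|_*<\infty$, there is a number $\bar\varphi$ such that, for all $k\ge0$,*

$$\|\mathcal T_+^k\varphi-\bar\varphi\|_*\le3\delta^{k/3}\|\varphi\|_*,\qquad \|\mathcal T_-^k\varphi\|_*\le\delta^{k/3}\|\varphi\|_* .$$

*If $\varphi$ is a bounded function of the sequence of future labels, then $\|\varphi\|_*\le2\sup|\varphi|$.*

*Proof.* Decompose the positive and negative parts of $\rho$ into level sets. Each level set is a union of intervals, and the number of intervals integrates over the levels to $V(\rho)/2$. The Cauchy–Schwarz inequality therefore gives

$$\Big|\int\rho\,\varphi_\zeta\Big|\le|\varphi|_u\sqrt{V(\rho)\|\rho\|_1},\qquad \Big|\int\rho\,(\varphi_\zeta-\varphi_{\tilde\zeta})\Big|\le|\varphi|_s\|\zeta-\tilde\zeta\|^{1/2}V(\rho). \tag{13}$$

Put $A_+(\varphi)=\int_0^1\varphi(U,0)\,dU$ and $A_-(\varphi)=0$. Fix $\zeta$ and $I$, and let $r_n=P_n1_I$. Then

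$$\int_I(\mathcal T_\pm\varphi)_\zeta=\sum_n(\pm1)^n\int r_n\varphi_{\zeta_n}.$$

Suppose first that $|I|\le\delta$. By (9), $\sum_nV(r_n)\le C\delta$. By (13) and Cauchy–Schwarz, the sum is at most $C(\delta|I|)^{1/2}|\varphi|_u$ in modulus. The same bound holds for $A_\pm(\varphi)|I|$.

Suppose next that $|I|>\delta$. Replace every $\zeta_n$ by the zero curve, at a cost of at most $Cs_0^{1/2}|\varphi|_s$. By (9) and (10), the functions $\sum_nr_n-|I|$ and $\sum_n(-1)^nr_n$ have $V\le C\delta$. Their $L^1$ norms are at most $2|I|$, so (13) applies again. The two cases together give

$$|\mathcal T_\pm\varphi-A_\pm(\varphi)|_u\le C\delta^{1/2}|\varphi|_u+C(s_0/\delta)^{1/2}|\varphi|_s . \tag{14}$$

For two curves, the difference of the integrals over $I$ is

$$\sum_n(\pm1)^n\Big[\int r_n(\varphi_{\zeta_n}-\varphi_{\tilde\zeta_n})+\int(r_n-\tilde r_n)\varphi_{\tilde\zeta_n}\Big].$$

Lemma 3(b), (9) and (13) now give

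$$|\mathcal T_\pm\varphi|_s\le Cs_0^{1/2}|\varphi|_s+\delta^{-2}|\varphi|_u . \tag{15}$$

Since $s_0$ is smaller than any power of $\delta$, (14) and (15) imply

$$\|\mathcal T_\pm\varphi-A_\pm(\varphi)\|_*\le\delta^{1/3}\|\varphi\|_* .$$

This proves the bound for $\mathcal T_-$. For $\mathcal T_+$, set $\varphi^{(0)}=\varphi$ and $\varphi^{(k+1)}=\mathcal T_+\varphi^{(k)}-A_+(\varphi^{(k)})$. Then $\|\varphi^{(k)}\|_*\le\delta^{k/3}\|\varphi\|_*$, and we take $\bar\varphi=\sum_kA_+(\varphi^{(k)})$.

The proof of (15) also allows a different function for each label, with maxima over the labels on the right side. Induction on the number of labels therefore gives $|\varphi|_s\le2\delta^{-2}\sup|\varphi|$ for every function of finitely many labels. A general bounded function of the labels can be approximated by such functions, with the same bound, in $L^1$ on any two given curves. The last assertion follows. ∎

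We also use the following classical result. Let $(e_k)$ be a bounded, centred, strictly stationary sequence whose strong mixing coefficients decay exponentially. Suppose that

$$\sigma_*^2=\mathbb Ee_0^2+2\sum_{k\ge1}\mathbb Ee_0e_k>0 .$$

Then the rescaled partial sums converge in law to $\sigma_*B$ [Oodaira & Yoshihara, 1972]. Moreover, for each $p>2$, the maximum modulus of the first $k$ partial sums has $p$th moment $O(k^{p/2})$ [Yokoyama, 1980; Serfling, 1970].

*Proof of Theorem 2.* Let $t_k$, $\mathbf p_k\in M$ and $e_k=\pm1$ be the time, point and direction of the $k$th crossing, $k\ge0$. After this crossing the trajectory lies in the cell $X_k=e_0+\dots+e_k$. We work first with the uniform distribution on $\mathbb B$.

*Step 1: the directions are mixing.* A bounded function of $(e_k,e_{k+1},\dots)$ can be written as

$$\varphi^+(\mathbf p_k)+e_k\varphi^-(\mathbf p_k)=(\mathcal T_+^k\varphi^+)(\mathbf p_0)+e_0(\mathcal T_-^k\varphi^-)(\mathbf p_0),$$

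where $\varphi^\pm$ are functions of the future labels. By Lemma 4 and (13), the law of $(e_k,e_{k+1},\dots)$ converges in total variation, with error $C\delta^{k/3}$. The limit $\mathbb P$ is stationary and symmetric under a change of sign. It is the same for all initial families of mass one with finite $\mathcal V$.

An event determined by $e_0,\dots,e_m$ selects a subfamily at the $m$th crossing, and this subfamily has $\mathcal V\le3$. The same estimate, applied to it, shows that the event is independent of $(e_{m+k},e_{m+k+1},\dots)$ up to an error $C\delta^{k/3}$, uniformly in $m$. Passing to the limit, $\mathbb P$ is exponentially strongly mixing.

*Step 2: the variance.* Put

$$\mathcal C_k=\mathbb Ee_0e_k=\lim_{m\to\infty}\langle e_me_{m+k}\rangle .$$

By Lemma 3(c) and (11),

$$\mathcal C_1=\int_0^1\sigma\,dU+O(\delta^2)=\frac{2\Lambda(\Psi)}{Q}+O(\delta^2).$$

For $k\ge2$, weight each pair at crossing $m+k-1$ by $e_me_{m+k-1}$. By (10), the resulting signed density has $V\le C\delta$. Lemma 3(c) then gives $\mathcal C_k=O(\delta^2)$, uniformly in $k\ge2$. Lemma 4 with $\varphi=1$ also gives $|\mathcal C_k|\le C\delta^{k/3}$, which we use for $k\ge6$. Hence

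$$\sigma_*^2=1+\frac{2}{\chi}\sqrt{2\pi\kappa}\,\Lambda(\Psi)+O(\kappa)>0 . \tag{16}$$

*Step 3: the crossing times.* On $M$ define $\varphi=(\pi n+\Theta-\arg Z')/\omega$. Then

$$t_k-t_0=\sum_{i<k}\varphi(\mathbf p_i)+O(1).$$

The function $\varphi$ is the sum of a function of the label and a Lipschitz function of $(w,s)$, so $\|\varphi\|_*<\infty$. Put $\tau=\bar\varphi$. This is the limit of $\langle\varphi(\mathbf p_k)\rangle$, and so it is given by (4) with $j=1$.

To estimate correlations, split the initial pairs according to their first $i+\lceil k/2\rceil$ labels. Each inverse branch $U\mapsto w_n(U)^2$ contracts by $C\delta$. So $\varphi(\mathbf p_i)$ varies by at most $C_\alpha(C\delta)^{k/4}$ on each piece. Replace it by a constant there, and apply Lemma 4 to the remaining $\lfloor k/2\rfloor$ steps. This shows that

$$\big\langle(\varphi(\mathbf p_i)-\tau)(\varphi(\mathbf p_{i+k})-\tau)\big\rangle$$

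decays exponentially in $k$, uniformly in $i$. The centred sums therefore have second moment $O_\alpha(k)$. Chebyshev's inequality and the Borel–Cantelli lemma along $k=r^2$, together with the boundedness of $\varphi$, give $t_k/k\to\tau$ almost surely.

*Step 4: the flow.* A bounded initial density can be approximated in $L^1$ by smooth densities, whose first exits have finite $\mathcal V$. So the convergence to $\mathbb P$ in Step 1 holds for it too, without a rate. The classical result then gives the Brownian limit for $X_k$.

Let $k(t)$ be the index of the last crossing before time $t$. Then $x(t)=X_{k(t)}+O(1)$ and $k(t)/t\to1/\tau$ almost surely. The random time change theorem [Billingsley, 1999, §14] proves (i), with

$$D_c=\sigma_*^2/\tau .$$

For the uniform distribution, discard the first $\lceil\sqrt k\rceil$ steps and compare the rest with $\mathbb P$. For $p>2$ this gives

$$\Big\langle\max_{i\le k}|X_i|^p\Big\rangle\le C_{p,\alpha}\big(k^{p/2}+k^p\delta^{\sqrt k/3}\big).$$

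The bound passes to any bounded density by domination. Theorem 1(i) gives $k(t)\le C_\alpha t$. All powers of $x(t)/\sqrt t$, $t\ge1$, are therefore uniformly integrable, which proves (ii).

*Step 5: dependence on $\alpha$.* Equations (4) and (16) give (12). For large integers $k$, let $\alpha_k$ be the largest $\alpha\le\alpha_c+\eta/2$ with $\Psi(\alpha)=k$. These values decrease to $\alpha_c$. By (7), the values of $1/\kappa$ at $\alpha_k$ and $\alpha_{k+1}$ differ by $O(1)$. Since $\Lambda(k)=(-1)^k/2$,

$$\frac{D_c(\alpha_{k+1})}{D_c(\alpha_k)}=1-(-1)^k\,\frac2\chi\sqrt{2\pi\kappa}+O(\kappa).$$

For large $k$ this ratio lies alternately above and below one. ∎

For $\beta=16$ and $\xi=1/4$, Eq. (12) becomes, with rounded coefficients,

$$D_c=\frac{\alpha-\alpha_c}{6.860}\Big[1+\big(1.379\,\Lambda(\Psi)-0.275\big)\sqrt{\alpha-\alpha_c}+O(\alpha-\alpha_c)\Big].$$

The oscillation is analogous to that found by Rechester & White [1980] in the standard map. An irregular dependence of the diffusion coefficient on parameters is also known for interval maps [Klages & Dorfman, 1995].

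Further from the threshold, the return map acquires a fold and its expansion is lost. In the climbing sine map, folds produce ballistic and localized windows [Korabel & Klages, 2002]. We now prove that the circuit has windows of both kinds.

**Theorem 3.** *Let $\beta=16$, $\xi=1/4$ and $N=\infty$. For each integer $n$ with $29\le n\le40$, there is a nonempty open set of $\alpha$ in $(7.65,7.77)$ with the following property. There is an open set $\mathcal O$ of initial conditions, meeting every neighbourhood of the origin, for which every exit after the first occurs in the $n$th half-turn.*

*For odd $n$, these trajectories remain in two adjacent cells. For even $n$, they run to infinity. In the even case, every initial distribution with bounded support and a positive density near the origin satisfies*

$$C^{-1}t^2\le\langle(x-\langle x\rangle)^2\rangle\le Ct^2$$

*for large $t$, with a constant $C$ that depends on the distribution.*

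*Proof.* Use $\gamma\in[2.95,3]$ as the parameter. The characteristic equation gives

$$a=\gamma-\frac{4\gamma^2}{\gamma^2+3\gamma+16},\qquad \varepsilon=\frac{2\gamma^2}{\gamma^2+3\gamma+16}-\frac12,\qquad \varepsilon^2+\omega^2=\frac{16a}{\gamma}.$$

These three functions are monotone on the interval, and $\alpha=4a$ increases from $7.6500\ldots$ to $7.7647\ldots$. The endpoint values give

$$a\in[1.912,1.942],\qquad \varepsilon\in[0.0187,0.0295],\qquad \omega^2\in[10.35,10.38].$$

Hence $g>0.91$, $\kappa\in[0.0058,0.0092]$ and $H\in[19.16,19.56]$. By (3),

$$c\in[0.447,0.481],\qquad d\in[0.144,0.160].$$

The fold is at $q_*=d-\kappa c\in[0.139,0.158]$, because

$$R_0'(q)=\frac{q-q_*}{|W-iq|^2}.$$

We have $0.009<E_0(q_*)<0.014$ and $R_0(q_*)=\ln c+E_0(-\kappa)$. Therefore

$$\Omega=E_0(q_*)-R_0(q_*)\in[0.74,0.82].$$

At $\gamma=2.95$ we have $\pi\kappa<0.0184$, so $\Omega/(\pi\kappa)>40$. At $\gamma=3$ we have $\pi\kappa>0.0286$, so $\Omega/(\pi\kappa)<29$. By continuity, for each $n$ in the statement the condition

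$$|\Omega-n\pi\kappa|<10^{-5}$$

defines a nonempty open set of $\alpha$. Fix such an $\alpha$.

Write an exit state as $Z=1-S-iq$. We claim that the box

$$|q-q_*|\le10^{-3},\qquad |S|\le10^{-8}$$

is mapped into itself with label $n$. The next cell is entered with $Z'=W-S-iq$. By Lemma 1 there is no exit during the next 50 units of $\theta$, and afterwards $|S|<10^{-18}$.

The new value of $\ell$ differs from $R_0(q)$ by less than $3\cdot10^{-8}$. The formula for $R_0'$ gives $|R_0(q)-R_0(q_*)|<3\cdot10^{-6}$. Thus

$$|\ell_n-E_0(q_*)|<2\cdot10^{-5}.$$

By (6), an exit at phase $\theta$ in the $k$th half-turn requires

$$\ell_k=\ln(1-S)+E_0(-\tan\theta),$$

and the right side exceeds $-10^{-4}$. For $k<n$ we have $\ell_k<-0.003$, since $\pi\kappa>0.018$. So there is no exit before the $n$th half-turn.

For $k=n$ we have $\ell_n>0.008$, so the exit occurs in this half-turn, at a phase $\theta<0$. The function $E_0$ is increasing for $q>0$, and $E_0'>0.12$ on $[0.13,0.17]$. Hence $-\tan\theta$ lies within $2\cdot10^{-4}$ of $q_*$. The new value of $q$ is $-(1-S)\tan\theta$, which proves the claim.

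Let $\mathcal O$ consist of the points with $0<|Z|<1/4$ and $|S|<1/4$ for which $\ell$ lies within $10^{-5}$ of $E_0(q_*)$ modulo $\pi\kappa$. This set is open and symmetric, and it meets every neighbourhood of the origin. Its points cannot exit before $|Z|>1/2$, which takes more than 50 units of $\theta$. The preceding argument therefore puts their first exit in the box.

For odd $n$, the direction of crossing alternates forever. For even $n$, it never changes and the RTs are bounded. In that case two sets of positive probability move in opposite directions, at speeds bounded away from zero. This gives the lower bound.

For the upper bound, put $u=x+z$. Then

$$\dot y=u-y,\qquad \dot u=-(\beta-\alpha)y-\alpha f(x).$$

Since $\beta>\alpha$, this is a damped oscillator with bounded forcing. So $y$, and with it $\dot x$, stays bounded. ∎

## 4. Conclusion

We have determined the FPT, RT and RET statistics of the saw-tooth Chua's circuit near its instability threshold, and proved that the infinite-scroll circuit generates Brownian motion there. The results hold for every $\alpha$ in an interval, and for all $\beta$ and $\xi$ that satisfy (C). They supply the exponents and constants behind the fits of Sakthivel *et al.* [2011]. They also correct two conclusions suggested by those simulations: $D_c$ is not an increasing function of $\alpha$, and diffusion is not normal throughout $[\alpha_c,11]$.

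We have not computed the length $\eta$ of the interval in Theorem 2. In particular, the theorem does not settle the values $\alpha=8$, $9$ and $10$ used in the earlier diffusion simulations. By Theorem 3, for $\beta=16$ and $\xi=1/4$ the interval must end below $7.77$. Whether normal diffusion holds for a set of $\alpha$ of positive measure beyond the first fold remains open.
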